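# Curves that bound embedded disks: NP-completeness and tight time bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eppstein and Mumford proved that three problems about surfaces bounded by a plane curve are NP-complete. They left open a fourth: does the curve bound a disk embedded in space with no vertical tangent? We prove that this problem is NP-complete, even when the number of overlapping layers is bounded and the curve bounds exactly one immersed surface. We also show that, for curves with $n$ crossings, all four problems can be solved in time $2^{O(\sqrt n\log n)}$, and that none can be solved in time $2^{o(\sqrt n\log n)}$ under the Exponential Time Hypothesis. Finally, we answer their question on fixed-parameter tractability.

## 1. Introduction

A *diagram* is a finite family of oriented closed regular plane curves whose only multiple points are transverse double points, called *crossings*. Corners of polygonal curves are understood to be rounded. A *curve* is a diagram with one component. It is given as a plane graph.

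An *immersed surface bounded by* a diagram $\Gamma$ is an immersion $f:M\to\mathbb R^2$ of a compact surface such that $f|_{\partial M}$ parametrizes $\Gamma$, with $M$ on the left. We identify two such surfaces if they differ by a homeomorphism commuting with the immersions. A *lift* is a continuous function $h:M\to\mathbb R$ such that $(f,h)$ is injective. The resulting surfaces in $\mathbb R^3$ are the *generalized terrains* of [1].

We study four problems.

- **Immersed Surface.** Does a given curve bound an immersed surface?
- **Embedded Surface.** Does it bound an immersed surface that has a lift?
- **Embedded Disk.** Does it bound an immersed disk that has a lift?
- **Disk Lifting.** Does a given immersed disk have a lift?

Throughout, $n$ is the number of crossings. The *thickness* $\tau$ is the largest winding number of a face, that is, the largest number of layers over a point.

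### Previous results

Shor and Van Wyk [2] decide in polynomial time whether a curve bounds an immersed disk. Eppstein and Mumford [1] proved that Immersed Surface, Embedded Surface and Disk Lifting are NP-complete. Their reduction for Disk Lifting uses unbounded thickness. They gave algorithms with running time $O(n2^n)$ for Embedded Surface and $O(n2^{n/2})$ for lifting, and sketched a $2^{O(\sqrt n\log n)}$ algorithm for Embedded Surface. They left two questions open:

1. What is the complexity of Embedded Disk?
2. Is Embedded Surface fixed-parameter tractable in the number $c$ of crossings that lie in three or more layers?

Later work gives criteria for the existence of lifts (Gorelov [3]) and of immersed fillings (Konkel [4]). To my knowledge, both questions have remained open and the bounds in [1] have not been improved.

### New results

**Theorem 1.** There is a constant $\tau_0$ such that each of the four problems has the following properties.

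- (a) It is NP-complete for thickness at most $\tau_0$.
- (b) Under the Exponential Time Hypothesis (ETH), it has no $2^{o(\sqrt n\log n)}$-time algorithm.
- (c) Under ETH, there is $\delta>0$ such that for no fixed $\tau\ge\tau_0$ can its instances of thickness at most $\tau$ be solved in time $O(\tau^{\delta\sqrt n})$.

For the last three problems, this holds even if the curve bounds exactly one immersed surface, that surface is a disk, and it is supplied with the input.

**Theorem 2.**

- (a) All four problems can be solved in time $\tau^{O(\sqrt n)}\le 2^{O(\sqrt n\log n)}$. The immersed surfaces bounded by a curve can be counted in the same time.
- (b) Embedded Surface and Embedded Disk can be solved in time $O(n)+(c+2)^{O(\sqrt c)}$.

These theorems answer both questions, and under ETH they give all four problems complexity $2^{\Theta(\sqrt n\log n)}$. The upper bound for Embedded Surface carries out the sketch in [1]. Those for Immersed Surface and Disk Lifting need different arguments. I have not optimized $\tau_0$, and the lifting algorithm is for disks only.

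The main new tool is Lemma 3: a band with one curl in it appears as a band in *every* immersed surface with the same boundary.

Several ideas come from earlier work. Ordering layers by covering a bridge, and colouring holes by the layers containing them, come from [1]. Routing a sparse instance through a network with a large alphabet follows Marx [8] and Curticapean et al. [7]. The tree layout is in the style of Dujmović and Wood [9]. The counting formula uses the character expansion of two-dimensional gauge theory; see Lévy [14] for a unitary-group analogue and Khovanov [15] for a related calculus of plane curves.

## 2. Preliminaries

An immersed surface has no closed component. We use four standard facts.

**(F1)** The number of preimages of a point off $\Gamma$ equals its winding number. In particular, a simple counterclockwise curve bounds only its Jordan domain.

**(F2)** The rotation numbers of the boundary curves sum to $\chi(M)$. This is Gauss–Bonnet for the pulled-back flat metric.

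**(F3)** A diagram of $k$ simple counterclockwise curves bounds only the disjoint union of their Jordan domains. Indeed, $\chi(M)=k$ and $M$ has at most $k$ components. So $M$ consists of $k$ disks, and (F1) applies to each.

**(F4)** A lift exists if and only if the fibres of $f$ can be linearly ordered so that the order between two sheets is locally constant (compare [3]). Given such orders, put the sheets at constant heights near each point of the plane, and combine these heights by a partition of unity on the plane. The same holds for the restriction of $f$ over a closed disk.

By (F1), at most one orientation of a curve bounds a surface, so it does not matter whether the input is oriented.

### Gluings

Let $\Gamma$ be a curve with $n\ge1$ whose winding numbers $w(F)$ are nonnegative. Its bounded faces are open disks. Given an immersed surface, number the sheets over each face $F$ by $1,\dots,w(F)$.

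Suppose an edge $e$ has winding number $k$ on its left and $k-1$ on its right. Define $g_e\in S_k$ as follows. Sheet $i<k$ on the right continues as sheet $g_e(i)$ on the left, and $g_e(k)$ is the sheet that ends at $e$.

Draw a crossing as an X with both strands directed upward. Its east, north, south and west corners have winding numbers $w,w+1,w+1,w+2$ for some $w$. Name its edges by compass directions. With the usual inclusions of symmetric groups,

$$g_{NW}\,g_{NE}\,\sigma=g_{SW}\,g_{SE},\qquad \sigma=(w+1\;\;w+2).\tag{1}$$

On $1,\dots,w$, this equation says that $w$ sheets close up around the crossing. On $w+1$ and $w+2$, it says that each strand bounds a half-disk.

Call a family $(g_e)$ satisfying (1) at every crossing a *gluing*. Pasting copies of the faces shows that gluings correspond bijectively to immersed surfaces with numbered sheets. An instance of Disk Lifting is given by a gluing.

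Call a gluing *monotone* if each $g_e\in S_k$ is increasing on $1,\dots,k-1$. By (F4), a surface has a lift exactly when some numbering makes its gluing monotone. By (F2), a surface bounded by a curve is a disk exactly when the curve has rotation number 1. Hence all four problems are in NP.

## 3. Curled bands

Let $x$ be a crossing of a diagram $\Gamma$. Its corner of least winding number lies to the right of both strands. Very near $x$, choose a closed disk $\Delta\not\ni x$ that stretches across this corner and meets $\Gamma$ in two disjoint simple arcs, one from each strand. Each arc cuts off a *cap* of $\Delta$ on its left.

Join the caps by a thin band through the middle part of $\Delta$. Let the band make one curl, so that its core has exactly one self-crossing. The caps and the band form an immersed disk $K_0$. Its boundary consists of two arcs of $\partial\Delta$ and two strands $a,b$ running along the sides of the band.

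Replace $\Gamma\cap\Delta$ by $a\cup b$, and call the result $\Gamma'$. We call this operation a *joint at $x$*. It adds four crossings and does not increase the thickness. If the strands at $x$ belong to different components, it merges them.

**Lemma 3.** Attaching the band is a bijection from the immersed surfaces bounded by $\Gamma$ to those bounded by $\Gamma'$.

*Proof.* In a surface bounded by $\Gamma$, the map $f$ is a trivial covering over each open cap. So the components of $f^{-1}(\Delta)$ that contain the two boundary arcs are copies of the caps, and the band can be attached.

Conversely, let $f:M\to\mathbb R^2$ be bounded by $\Gamma'$. Let $K$ be the component of $f^{-1}(\Delta)$ containing the boundary arc $a$. It suffices to show that $K$ is a copy of $K_0$, since deleting the band then gives the inverse map.

The boundary of $K$ consists of $a$, possibly $b$, and arcs and circles that run counterclockwise along $\partial\Delta$. The strands $a$ and $b$ traverse the curl in opposite directions. Name them so that $a$ traverses it counterclockwise. Closing $a$ by the shortest counterclockwise arc of $\partial\Delta$ gives rotation number 2. Closing $b$ in the same way gives 0. Each extra turn along $\partial\Delta$ adds 1. The boundary circles of $K$ therefore satisfy these bounds:

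| Circle contains | Rotation number |
|---|---|
| $a$ only | at least 2 |
| $b$ only | at least 0 |
| neither | at least 1 |
| both | at least 1, with equality only for the curve $\partial K_0$ |

Since $K$ is connected and has boundary, $\chi(K)\le1$. By (F2), $K$ has just one boundary circle, this circle traces $\partial K_0$, and $K$ is a disk.

Take a segment across the band on the loop of the curl, away from the self-overlap. By (F1), its preimage in $K$ is a single arc from $a$ to $b$. This arc cuts $K$ into two disks. Their boundaries are the simple curves bounding the two halves of $K_0$. By (F1), the disks are those halves. ∎

Now take convex polygons, called *plates*, with counterclockwise boundaries in general position. A *link* with *ends* $P,Q$ is a chosen crossing of $\partial P$ and $\partial Q$. A plate *covers* the link if it contains this crossing in its interior.

**Lemma 4.** Suppose the links form a spanning tree on the plates, and make a joint at each link. The result is a curve that bounds exactly one immersed surface $M$, and $M$ is a disk. Moreover:

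- (a) If the plates have a linear order in which no plate lies between the ends of a link that it covers, then $M$ has a lift.
- (b) A lift of $M$ defines a relation $P<Q$ or $Q<P$ for every two intersecting plates. It is a linear order on any set of plates with a common point. If $R$ covers a link with ends $P,Q$, then $R<P$ if and only if $R<Q$.

*Proof.* By (F3) and Lemma 3, the only surface consists of the plates joined by bands along a tree. This is a disk.

For (a), put the plates at constant heights in the given order. Let the height of each band change strictly monotonically along its length. A band then misses itself, and it misses every plate covering its link.

For (b), the height difference between $P$ and $Q$ is nowhere zero on the connected set $P\cap Q$, so it has constant sign. Likewise, the height difference between $R$ and the disk $K_0$ of a link covered by $R$ has constant sign. ∎

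## 4. A constraint network with few crossings

A *network* is a simple graph $H$ on *stations* $1,\dots,m$, with the following data:

- a nonempty domain $D_v=\{1,\dots,|D_v|\}$ of size at most $d$ for each station $v$;
- a map $\pi_{e,v}:D_v\to\{1,\dots,d\}$ for each edge $e$ and each end $v$ of $e$.

A *solution* chooses $\alpha_v\in D_v$ so that $\pi_{e,u}(\alpha_u)=\pi_{e,v}(\alpha_v)$ for every edge $e=uv$. Two pairs of stations *cross* if they can be written $\{u,v\}$ and $\{u',v'\}$ with $u<u'<v<v'$.

**Lemma 5.** Let $G$ be an $N$-vertex graph of maximum degree at most 4 without isolated vertices, and let $B\ge4$ be even. In time polynomial in $N$ and $d=3^B$, one can construct a network that has a solution if and only if $G$ is 3-colourable, such that:

- $m=O(N\log N)$, and $H$ has maximum degree at most $B+4$;
- the number of crossing pairs of edges is $\kappa=O(N^2/B^2+N)$;
- each edge has a *page* $p(e)\in\{1,2,3\}$, and crossing edges have different pages.

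*Proof.* A *token* is an edge of $G$ together with one of its endpoints. List the at most $4N$ tokens so that the two tokens of each edge occupy positions $2i-1$ and $2i$ for some $i$.

Take a balanced binary tree whose leaves are the vertices of $G$. For each tree node, form the sublist of tokens whose endpoint is a leaf of its subtree. Cut this sublist into *chunks* of $B$ consecutive tokens, the last possibly shorter. A node at depth $k$ has $O(N/(2^kB)+1)$ chunks, and a leaf has one. The chunks are the stations, so $m=O(N\log N)$.

The domain of a chunk is the set of 3-colourings of its tokens, with two restrictions. At the root, the two tokens of each edge must have different colours. At a leaf, all tokens must have the same colour.

Join a chunk of a node to a chunk of a child if they share a token, and let the maps $\pi$ record the colours of the shared tokens. In a solution, each token has one colour along its whole root-to-leaf path. So solutions correspond to proper 3-colourings of $G$. A chunk has at most $B$ neighbours at its parent and at most two at each child.

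Call the edges of $H$ arising from one tree edge a *bundle*. Both chunk indices are nondecreasing along the token list. Hence the size of a bundle is at most the total number of chunks at its two nodes.

Arrange the tree nodes in preorder. List the chunks of a node in increasing order at even depth and in decreasing order at odd depth. The edges within a bundle are then nested and do not cross. Tree edges do not cross in preorder, so bundles of disjoint tree edges do not cross either. A proper 3-edge-colouring of the tree now gives the pages, and

$$\kappa\le\sum_{k=0}^{\lceil\log_2N\rceil}2^k\,O\!\left(\Big(\frac N{2^kB}+1\Big)^2\right)=O(N^2/B^2+N).\qquad∎$$

## 5. Polygons along a parabola

Both reductions place convex polygons along a parabola. At each positive integer $i$, called a *site*, use affine coordinates $(\xi,\eta)$ given by

$$(x,y)=\Big(i+\frac{\xi}{100},\ i^2+\frac{2i\xi-\eta}{100}\Big).$$

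The *$r$-box* at $i$ is the set $|\xi|,|\eta|\le r$. In the 3-box we have $|x-i|\le0.03$ and $|y-x^2|<0.04$. This has two consequences.

**(S1)** In the coordinates at $i$, every point of the 3-box at another site satisfies $\eta+|\xi|/2<0$. This follows from $\eta=-100\big((x-i)^2+y-x^2\big)$ and $|x-i|\ge0.97$.

**(S2)** A line strictly separates the 3-boxes at the sites of any integer interval $[a,b]$ from all other 3-boxes. Use the affine function $y-x^2+(x-a+\frac12)(x-b-\frac12)$. In particular, points in distinct 3-boxes are in convex position, in the order of their sites.

Given a network from Lemma 5, we assign each station a nonempty block of consecutive sites, in station order. Each polygon will be the convex hull of some *generating points* in the 3-boxes. All the incidences we require are stable under small perturbations. We may therefore put the boundaries in general position in polynomial time, by moving the generating points one at a time on a fine rational grid.

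**Lemma 6.** Suppose that each station has $d^{O(1)}$ generating points, counted over all polygons. Suppose also that each polygon is of one of these types:

1. it has generating points at every site;
2. it uses only one station or two consecutive stations;
3. it uses only the two ends of an edge of $H$, with at most two such polygons per edge.

Then the boundaries have $O(\kappa)+m\,d^{O(1)}$ crossings, and each point lies in $d^{O(1)}$ polygons.

*Proof.* Associate with each side of a polygon the stations of its two endpoints. There are $m\,d^{O(1)}$ pairs of sides that share a station. By (S2), any other two sides can meet only if their station pairs cross.

A side of a polygon of type 1 or 2 joins equal or cyclically consecutive stations, and such a pair crosses nothing. By (S2), a polygon of type 3 has exactly two sides joining different stations. So at most $16\kappa$ crossings remain.

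There are $d^{O(1)}$ polygons of type 1. Among the other polygons containing a given point, choose a maximal family with pairwise disjoint station sets. By (S2), these sets cross pairwise. There are only three pages, so the family has at most three members. By maximality, every polygon under consideration uses one of at most six stations. ∎

## 6. The reduction for embedded disks

**Proposition 7.** From a network as in Lemma 5, one can construct in polynomial time an immersed disk $M$ with $O(\kappa)+m\,d^{O(1)}$ boundary crossings and thickness $d^{O(1)}$. Its boundary bounds no other immersed surface, and $M$ has a lift if and only if the network has a solution.

### 6.1 Threshold clauses

For each edge $e=uv$, introduce integer variables $z_{e,u}$ and $z_{e,v}$, with *homes* $u$ and $v$ respectively. For each station $v$ and each $\alpha\in D_v$, introduce an integer variable $s_{v,\alpha}$ with home $v$. Put $b_\alpha=d+2\alpha$.

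The clauses *at* $v$ are

$$(s_{v,1}\ge b_1)\vee\dots\vee(s_{v,|D_v|}\ge b_{|D_v|})$$

and, for every $\alpha\in D_v$ and every edge $e=uv$,

$$\big(z_{e,v}\le\pi_{e,v}(\alpha)\big)\vee\big(s_{v,\alpha}\le b_\alpha-1\big),\qquad \big(z_{e,u}\ge\pi_{e,v}(\alpha)\big)\vee\big(s_{v,\alpha}\le b_\alpha-1\big).$$

Suppose some integers satisfy all clauses. Choose $\alpha_v$ with $s_{v,\alpha_v}\ge b_{\alpha_v}$. For each edge $e=uv$ we obtain $\pi_{e,v}(\alpha_v)\le z_{e,u}\le\pi_{e,u}(\alpha_u)$, and likewise with $u$ and $v$ exchanged. So $(\alpha_v)$ is a solution.

Conversely, a solution gives a satisfying assignment, which we call *standard*. Both variables of $e$ take the common value of the maps $\pi$. The variable $s_{v,\alpha}$ is $b_\alpha$ if $\alpha=\alpha_v$, and $b_\alpha-1$ otherwise.

In a standard assignment, the variable and the threshold of each literal lie in the same *range*, either $[1,d]$ or $[b_\alpha-1,b_\alpha]$. Within a clause, these ranges are disjoint and increase from left to right.

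### 6.2 Plates and links

Let $t=6d+1$. There is a *floor* plate $O$. Every other plate has a home station and one link to a parent plate, called *its link*. The plates are:

- a plate $P_z$ for each variable $z$, including the variables $s_{v,\alpha}$, with the same home as $z$;
- *marks* $C^v_1,\dots,C^v_t$ and a *sink* $Z^v$, with home $v$, for each station $v$;
- for each clause at $v$ with $k$ literals, new plates $X$, $Y_1,\dots,Y_{k-1}$ and $Y'_1,\dots,Y'_{k-1}$, with home $v$.

The parent of $Y'_i$ is $Y_i$. All other parents are $O$, so the links form a spanning tree. Call the plates $P_z,C^v_j,X,Y_i$ *primary*. Write $C_j=C^1_j$, and call $O,C_1,\dots,C_t$ *global*.

Represent the $i$-th literal of a clause at $v$ by a pair of plates:

$$(L_i,U_i)=\begin{cases}(C^v_{2a},\,P_z)&\text{for }z\ge a,\\ (P_z,\,C^v_{2a+1})&\text{for }z\le a.\end{cases}$$

In all our clauses, $L_i$ has home $v$.

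Write $R\triangleright P$ for "$R$ covers the link of $P$". We require exactly the following coverings.

- **(R1)** $P\triangleright Z^v$ and $Z^v\triangleright P$ whenever $P$ is primary with home $v$, or $P=C_1^{v+1}$.
- **(R2)** $C_{j+1}\triangleright C^v_j$ for $j<t$, and $C^v_j\triangleright C^{v-1}_j$ for $v>1$.
- **(R3)** For each clause, $X\triangleright L_1$ and $U_k\triangleright X$. In addition, for each $i<k$,
$$U_i\triangleright Y_i,\qquad Y'_i\triangleright L_{i+1},\qquad X\triangleright Y'_i,\qquad O\triangleright Y'_i.$$

To realize these coverings, give the link of each plate its own site in the block of that plate's home. At the site of a link with ends $P,Q$, assign the following sets:

- to $P$, the 1-box and the point $(\xi,\eta)=(-1,2)$;
- to $Q$, the 1-box and the point $(1,2)$;
- to each plate required to cover the link, the 3-box;
- to each remaining global plate, the 1-box.

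Each plate is the convex hull of everything assigned to it.

By (S1), the segment from $(-1,2)$ to $(1,1)$ is a side of $P$, and the segment from $(1,2)$ to $(-1,1)$ is a side of $Q$. They cross at $(0,3/2)$, and we take this crossing as the link. The required plates cover it. Every other plate, apart from $P$ and $Q$, lies in $\eta\le1$ and misses it.

Lemma 6 applies. Global plates have type 1, plates of edge variables have type 3, and all other plates have type 2. Let $M$ be the disk given by Lemma 4. The joints add only $m\,d^{O(1)}$ crossings. It remains to determine when $M$ has a lift.

### 6.3 A solution gives a lift

Take a standard assignment. Put $O$ at height 0, $Z^v$ at $-v$, $C^v_j$ at $j+v/(4m)$, and $P_z$ at $2z+\frac12$.

In each clause, choose a true literal $i$. Then $L_i$ is below $U_i$, and we put $X$ between them. Because the ranges increase, $L_j$ and $U_j$ are both below $X$ for $j<i$, and both above $X$ for $j>i$. Put each $Y_j$ just below $U_j$ and each $Y'_j$ just above $L_{j+1}$. Then $Y_j$ and $Y'_j$ are both below $X$ if $j<i$, and both above $X$ if $j\ge i$.

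We check that no plate lies between the ends of a link that it covers.

- In (R1), the two plates lie on opposite sides of $O$.
- In (R2) and (R3), whenever $R\triangleright P$ with $P$ primary, the heights satisfy $O<P<R$.
- Neither $X$ nor $O$ lies between $Y_j$ and $Y'_j$.

Break any ties arbitrarily. Lemma 4(a) gives a lift.

### 6.4 A lift gives a solution

Use the relation of Lemma 4(b). The plates that were assigned a set at a given site have a common point. They include all global plates, and they are linearly ordered.

Suppose $P$ and $Q$ both have parent $O$ and cover each other's links. Then neither is the middle element of $\{O,P,Q\}$, so $O$ is. By (R1), all primary plates therefore lie on the same side of $O$. After reflecting the lift if necessary, they lie above it. Since $O\triangleright Y'_i$, each $Y'_i$ also lies above $O$. Lemma 4(b) now gives

$$R\triangleright P\ \Longrightarrow\ R>P\qquad\text{if $P$ is primary and $R$ is primary or some }Y'_i.\tag{2}$$

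By (R2), $C_1<\dots<C_t$. Define the *level* $\ell(P)$ as the number of $j$ with $C_j\le P$. If $P<Q$ and the two plates share a site, then $\ell(P)\le\ell(Q)$. By (R2) and induction on $v$, we have $\ell(C^v_j)=j$.

Consider a clause. Let $i$ be the least index with $X<Y_i$, or let $i=k$ if there is none.

- If $i<k$, then $X<Y_i<U_i$ by (2). If $i=k$, then $X<U_k$. In both cases, $\ell(X)\le\ell(U_i)$.
- If $i=1$, then $X>L_1$. If $i>1$, then $X>Y_{i-1}$. Since $X\triangleright Y'_{i-1}$, it follows that $X>Y'_{i-1}$, and $Y'_{i-1}>L_i$ by (2). In both cases, $\ell(L_i)\le\ell(X)$.

Hence $\ell(L_i)\le\ell(U_i)$. The assignment $z=\lfloor\ell(P_z)/2\rfloor$ therefore satisfies literal $i$. So it satisfies every clause, and the network has a solution. This proves Proposition 7. ∎

## 7. The reduction for immersed surfaces

**Proposition 8.** From a network as in Lemma 5, one can construct in polynomial time a curve with $O(\kappa)+m\,d^{O(1)}$ crossings and thickness at most $4d+1$. It bounds an immersed surface if and only if the network has a solution.

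*Proof.* Use the colours $\{0,1,2,3\}\times\{1,\dots,d\}$ and one extra colour $*$. We construct polygons called *holes*, each with a list of colours:

- $V_v$ for each station $v$, with list $\{0\}\times D_v$;
- $W_e$ for each edge $e$, with list $\{p(e)\}\times\{1,\dots,d\}$;
- a *rung* for each edge $e$, end $v$ of $e$, value $\alpha\in D_v$ and $a\in\{1,\dots,d\}\setminus\{\pi_{e,v}(\alpha)\}$, with list $\{(0,\alpha),(p(e),a)\}$.

Each site is owned by one hole. The block of $v$ starts with a site owned by $V_v$. It then has one group of sites for each edge $e=uv$, in decreasing order of $(u-v)\bmod m$. If the rungs for $(e,v)$ are $R_1,\dots,R_k$, the owners within this group are

$$R_k,\dots,R_1,\ V_v,\ W_e,\ R_1,\dots,R_k.$$

A hole is the convex hull of the 2-boxes at its sites.

By (S2), two holes meet exactly when their sites interleave. Thus a rung for $(e,v)$ meets $V_v$, $W_e$ and no other hole. The holes $V_v$ are pairwise disjoint. Holes $W_e$ on the same page are disjoint; for edges with a common end, this follows from the order of the groups.

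Call a choice of colours from the lists *proper* if intersecting holes get different colours. Conflicts can occur only at rungs. Suppose each $V_v$ has colour $(0,\alpha_v)$ and each $W_e$ has colour $(p(e),a_e)$. Then all rungs can be coloured exactly when $a_e=\pi_{e,v}(\alpha_v)$ for every $e$ and each end $v$. So a proper colouring exists if and only if the network has a solution.

For each colour $\gamma$, define a polygon $T_\gamma$ as the convex hull of one box at every site. Use the 3-box if $\gamma$ is on the list of the site's owner, and the 1-box otherwise. If $\gamma$ is on the list of a hole, that hole lies in the interior of $T_\gamma$. Otherwise, by (S1), the two polygons overlap and neither contains the other, so their boundaries cross.

Let $\Gamma_0$ consist of the boundaries of the $T_\gamma$, oriented counterclockwise, and of the holes, oriented clockwise. Given a proper colouring, remove the interior of each hole from the polygon of its colour. This gives an immersed surface bounded by $\Gamma_0$.

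Conversely, take any immersed surface bounded by $\Gamma_0$, and glue in each hole along its boundary circle. The result is an immersed surface bounded by the curves $\partial T_\gamma$ alone. By (F3), it is the disjoint union of the $T_\gamma$. The holes are disjoint connected subsets of this union, so they receive a proper colouring.

Finally, the boundary of $T_*$ crosses the boundary of every hole, and every colour is missing from some list. We can therefore choose crossings that form a spanning tree on the components of $\Gamma_0$. Joints at these crossings give a single curve. Lemma 3 preserves the answer, and Lemma 6 bounds the number of crossings. The thickness is at most the number of colours. ∎

## 8. Proof of Theorem 1

Three-colouring graphs of maximum degree 4 is NP-complete [6]. Under ETH, there is $\beta>0$ such that it cannot be solved in time $O(2^{\beta N})$ on $N$-vertex graphs. This follows from [5, 6] and is stated in this form in [7, Theorem 3.1].

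Combine Lemma 5 with Proposition 8 for Immersed Surface, and with Proposition 7 for the other three problems. For an absolute integer constant $A\ge1$, we obtain in time $(N2^B)^{O(1)}$ an equivalent instance with

$$\text{thickness}\le2^{AB},\qquad n\le AN^2/B^2+2^{AB}N\log_2N.$$

**(a)** Take $B=4$ and $\tau_0=2^{4A}$. Membership in NP was shown in Section 2.

**(b)** For large $N$, let $B$ be the largest even integer at most $(\log_2N)/(2A)$. The reduction takes polynomial time and gives $n=O(N^2/\log^2N)$. So $\sqrt n\log n=O(N)$, and a $2^{o(\sqrt n\log n)}$ algorithm would contradict ETH.

**(c)** Fix $\tau\ge\tau_0$, and let $B$ be the largest even integer with $2^{AB}\le\tau$. Then $\log_2\tau\le2AB$. For large $N$ we have $\sqrt n\le\sqrt{2A}\,N/B$, and hence

$$\tau^{\delta\sqrt n}\le2^{\delta(2A)^{3/2}N}.$$

Take $\delta=\beta/(2A)^{3/2}$. ∎

## 9. Proof of Theorem 2

Curves with no crossing or with a negative winding number are handled directly. For all other curves, $\tau\ge2$.

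Along the curve, the winding number on the right takes both values $0$ and $\tau-1$. It changes between $w$ and $w+1$ only at a crossing whose east corner has winding number $w$. So each $w=0,\dots,\tau-2$ occurs at some crossing. The crossings lying in three or more layers are those with $w\ge1$. Therefore

$$\tau\le n+1\qquad\text{and}\qquad\tau\le c+2.$$

### 9.1 Embedded Surface and Embedded Disk

We search for a monotone gluing. In such a gluing, $g_e\in S_k$ is determined by $r_e=g_e(k)\in\{1,\dots,k\}$. So we have one variable with at most $\tau$ values per edge, and one constraint (1) per crossing.

Delete the edges with $k=1$, whose values are forced. A crossing with $w=0$ now has degree two. Its constraint says that its two remaining variables, both in $\{1,2\}$, differ.

Check the parity of each cycle made entirely of degree-two vertices, and then discard it. Shorten each maximal path of degree-two vertices to bounded length, preserving its parity. In $O(n)$ time, this gives an equivalent problem on a plane graph with $O(c)$ vertices and maximum degree four.

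A planar graph on $k$ vertices has a set of $O(\sqrt k)$ vertices, computable in linear time, that separates it into two parts of at most $2k/3$ vertices each [10]. Try all values on the edges incident to the separator, and recurse on the two parts. The separator bounds decrease geometrically, so the total time is $\tau^{O(\sqrt c)}$.

For Embedded Disk, also check that the rotation number is 1, which takes linear time. This proves (b), and proves (a) for these two problems.

### 9.2 A decomposition into disks

Triangulate the sphere $\mathbb R^2\cup\{\infty\}$ with $O(n)$ triangles, in general position with respect to $\Gamma$. Arrange that each triangle meets $\Gamma$ in nothing, one arc, or two arcs crossing once, and that $\infty$ lies inside a triangle missing $\Gamma$. To do so, triangulate a thin neighbourhood of $\Gamma$ and then the complementary faces.

A *carving* of a graph recursively splits its vertex set in two, down to single vertices. Its width is the largest number of edges leaving a part. By Seymour and Thomas [11, §§5 and 9], a 2-connected planar graph has a minimum-width carving in which every proper part and its complement are connected, and one can be found in polynomial time (see also [12]).

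Apply this to the cubic dual graph of the triangulation. Its carving width is $O(\sqrt n)$ by the separator theorem. Root the carving at the triangle containing $\infty$. We obtain a binary tree of $O(n)$ closed disks in the plane such that:

- the root disk contains $\Gamma$, and the leaves are triangles;
- each non-leaf disk is the union of its two children, which meet in an arc;
- the boundary of each disk meets $\Gamma$ in $O(\sqrt n)$ points.

### 9.3 Disk Lifting

Let $f:M\to\mathbb R^2$ be the given immersed disk, and let $\Delta$ be a disk of the decomposition. The set $f^{-1}(\partial\Delta)$ consists of circles and of arcs with endpoints on $\partial M$.

Each circle bounds a disk in $M$. By (F2), the circle goes around $\partial\Delta$ exactly once, and by (F1) its disk is a copy of $\Delta$. Call these copies *full sheets*. Permuting the full sheets takes lifts of $f^{-1}(\Delta)$ to lifts, so we need not record their order.

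The *rank* of a point in a lift is its position in the order of its fibre. The *signature* of a lift of $f^{-1}(\Delta)$ lists the ranks of the points of $\partial M$ over $\partial\Delta$. There are $\tau^{O(\sqrt n)}$ possible signatures.

A signature determines the rank of every point on every arc of $f^{-1}(\partial\Delta)$. To compute it, follow the arc from an endpoint. The rank changes only when another sheet begins or ends, and the signature tells us whether this happens above or below.

We compute the realizable signatures from the leaves upward. Over a triangle, at most two sheets are not full, and we try their $O(\tau^2)$ positions.

Suppose $\Delta=\Delta_1\cup\Delta_2$, with common arc $I$, and fix $p\in I\setminus\Gamma$. A realizable signature for $\Delta_i$ determines a partial ranking of $f^{-1}(p)$, which omits exactly the full sheets of $\Delta_i$. Call realizable signatures for $\Delta_1$ and $\Delta_2$ *compatible* if they agree on $I\cap\Gamma$ and some ranking of $f^{-1}(p)$ extends both partial rankings. This can be tested in polynomial time.

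The two restrictions of a lift over $\Delta$ have compatible signatures. Conversely, take lifts over $\Delta_1$ and $\Delta_2$ with compatible signatures. Permute their full sheets so that both induce the common ranking at $p$. As we move along $I$, both lifts delete the same sheets and insert the same sheets at the same ranks. So their orders agree over all of $I$. By (F4), these orders come from a lift over $\Delta$, whose signature can be read from the two given ones.

Trying all pairs of signatures takes time $\tau^{O(\sqrt n)}$. The disk $M$ has a lift exactly when the root has a realizable signature.

### 9.4 Counting immersed surfaces

Here the sheets are unordered, and there may be $\tau!$ ways to match two fibres. We avoid enumerating them by using characters.

A standard tableau with $k$ boxes is a chain of Young diagrams that grows from the empty diagram one box at a time. Let $\rho_\lambda$ be the irreducible representation of $S_k$ of shape $\lambda$, in Young's seminormal form [13]. Its rows and columns are indexed by the $\dim\lambda$ tableaux of shape $\lambda$. Put $q_\lambda=\dim\lambda/k!$. We use the following standard facts.

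- **(Y1)** On $S_{k-1}$, the representation $\rho_\lambda$ is block diagonal. The blocks are the $\rho_\mu$ with $\mu$ one box smaller than $\lambda$, indexed by deleting the last box of each tableau.
- **(Y2)** For $\sigma=(k-1\;\;k)$, the entry $\rho_\lambda(\sigma)_{T,U}$ vanishes unless $T$ and $U$ agree through step $k-2$. In that case, if they end in $(\nu,\mu,\lambda)$ and $(\nu,\mu',\lambda)$, the entry is a number $\theta(\nu,\mu,\mu',\lambda)$ depending only on these shapes. It is explicitly given as $1/r$, $1$ or $1-1/r^2$, where $r$ is the axial distance of the last two boxes and $0<|r|<k$.
- **(Y3)** The sum $\sum_\lambda q_\lambda\operatorname{tr}\rho_\lambda(g)$ is 1 if $g$ is the identity, and 0 otherwise.
- **(Y4)** The sum $\sum_{g\in S_k}\rho_\lambda(g)_{T,U}\,\rho_\mu(g^{-1})_{U',T'}$ is $1/q_\lambda$ if $\lambda=\mu$, $T=T'$ and $U=U'$, and 0 otherwise.

A *labelling* gives each face $F$ a Young diagram $\lambda_F$ with $w(F)$ boxes, so that across each edge the left diagram contains the right one.

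**Lemma 9.** The number of immersed surfaces bounded by $\Gamma$ is

$$\sum_{\text{labellings}}\ \prod_{\text{faces }F}q_{\lambda_F}\ \prod_{\text{edges }e}q_{\lambda_{\mathrm{left}(e)}}^{-1}\ \prod_{\text{crossings}}q_{\lambda_W}\,\theta(\lambda_E,\lambda_N,\lambda_S,\lambda_W),\tag{3}$$

where $E,N,S,W$ are the faces at the four corners of a crossing.

*Proof.* We first count gluings. By (Y3), the indicator of condition (1) is

$$\sum_\lambda q_\lambda\operatorname{tr}\rho_\lambda\big(g_{NW}\,g_{NE}\,\sigma\,g_{SE}^{-1}\,g_{SW}^{-1}\big).$$

Expand the trace into matrix entries. By (Y1) and (Y2), the terms that can be nonzero are indexed by one tableau at each corner: $T_E,T_N,T_S,T_W$. These have $w,w+1,w+1,w+2$ boxes, and their shapes satisfy $\lambda_E\subset\lambda_N,\lambda_S\subset\lambda_W=\lambda$.

Each term is $q_{\lambda_W}\theta(\lambda_E,\lambda_N,\lambda_S,\lambda_W)$ times one factor for each of the four edge ends. To describe this factor, let $T$ be the tableau on the left of the edge $e$, and let $\mu$ be its shape. Let $U$ be the tableau on the right, extended by one box to shape $\mu$. The factor is

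$$\rho_\mu(g_e)_{T,U}\ \text{ for the outgoing edges }NW,NE,\qquad \rho_\mu(g_e^{-1})_{U,T}\ \text{ for the incoming edges }SW,SE.$$

Multiply over all crossings and sum over all $g_e$. Each edge is outgoing once and incoming once. By (Y4), the sum over $g_e$ vanishes unless the two left tableaux agree and the two right tableaux agree. When they do, it equals $1/q_\mu$.

Since $\Gamma$ is connected, each face has a single boundary walk. So all corners of a face carry the same tableau. For a fixed labelling, face $F$ has $\dim\lambda_F$ possible tableaux. The number of gluings is therefore (3) with $\dim\lambda_F$ in place of $q_{\lambda_F}$ in the first product.

An automorphism of an immersed surface fixes its boundary. Its fixed set is open and closed, and every component has boundary, so it is the identity. Each surface thus gives exactly $\prod_Fw(F)!$ gluings. Dividing by this number yields (3). ∎

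We evaluate (3) over the decomposition of Section 9.2. Assign each face factor and each edge factor to a leaf triangle meeting that face or edge. Assign each crossing factor to the triangle containing the crossing.

For each disk $\Delta$, keep a table indexed by the labels of the faces meeting $\partial\Delta$. An entry is the product of the factors assigned within $\Delta$, summed over the labels of the faces contained in its interior. An edge factor counts as zero if its two diagrams are not nested. Faces in the interior of $\Delta$ occur in no factor assigned outside $\Delta$. So the table of a parent is obtained by multiplying entries of its children that agree on their common faces, and summing.

We only need indices in which consecutive diagrams along $\partial\Delta$ differ by one box. An integer $k$ has $2^{O(\sqrt k)}$ partitions, so the first diagram has $2^{O(\sqrt\tau)}\le2^{O(\sqrt n)}$ possible values. Each of the $O(\sqrt n)$ later diagrams has at most $\tau+1$ possible values. Each table therefore has $\tau^{O(\sqrt n)}$ entries.

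The factors are computable in polynomial time from (Y2) and the hook length formula. All entries have a common denominator $(\tau!)^{O(n)}$ and polynomial bit length. So (3) can be evaluated exactly in time $\tau^{O(\sqrt n)}$. Testing whether it is positive solves Immersed Surface. This completes the proof of Theorem 2. ∎
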